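\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\textnormal{Vol}}
\newcommand{\cl}[1]{\textnormal{cl}(#1)}
\newcommand{\ins}[1]{\textnormal{int}(#1)}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\law}{\overset{(d)}{\longrightarrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Exact rates and limit laws for the Hausdorff error of Voronoi set estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

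We study the Hausdorff distance $H_n$ between a compact set $K\subset\R^d$ and its Voronoi approximation from $n$ uniform points, a problem posed by Heveling and Reitzner. For every set with positive inner and outer boundary densities, we show that the number of points needed to reach a given precision has a sharp threshold. We express the threshold through the volumes of certain unions of balls, and we find the order of the fluctuations. These are Gumbel for a class of self-similar boundaries. For smooth sets, and for all planar convex bodies, we obtain a Gumbel law for $H_n$ with explicit constants. For the Von Koch flake, $H_n/(n^{-1}\ln n)^{1/2}$ turns out to have no limit.

\paragraph{Notations}
Throughout, $d\ge2$ and $K\subset(0,1)^d$ is compact and non-empty. We write $d(\cdot,\cdot)$ for the Euclidean distance, $d_H$ for the Hausdorff distance (both infinite if one argument is empty), and $\varrho(x)=d(x,\partial K)$. Open and closed balls are $B(x,r)$ and $\bar B(x,r)$, and $\kappa_d=\Vol(B(0,1))$. The variable $\G$ is standard Gumbel: $\P(\G\le t)=\exp(-e^{-t})$. Positive constants $c,C$ can vary between occurrences, but never depend on the precision $r$ or on the sample size.

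\section*{Background}

Let $\chi_n=\{X_1,\dots,X_n\}$, where the $X_i$ are iid and uniform in $[0,1]^d$, and suppose that we observe which points fall in an unknown set $K$. The Voronoi approximation $K_{\chi_n}$ is the union of the Voronoi cells of $\chi_n$ with nucleus in $K$. It was considered by Khmaladze and Toronjadze \cite{KT}, and its volume has a well developed limit theory \cite{HR,Sch,TY,LV,LSY}.

Much less is known about the error in shape,
\[
H_n=d_H(K,K_{\chi_n}).
\]
Heveling and Reitzner \cite{HR} stated its study as an open problem. Calka and Chenavier \cite{CC} proved an upper bound of order $(n^{-1}\ln n)^{1/d}$ for convex bodies. Lachi\`eze-Rey and Vega \cite{LV} showed, with Poisson input, that this is the right order for sets with positive boundary densities on both sides, a class that contains the Von Koch flake. Their upper and lower constants differ by a factor of at least $3$. They raised the question of the optimal constants, and asked whether $K_{\chi}$ is a better estimator than the bare sample $K\cap\chi$. To our knowledge, neither the exact constant nor a limit law was known, even for a disc.

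The closest limit laws concern coverage by random balls. They are due to Janson \cite{Jan} and, with boundary effects, to Penrose \cite{Pen}, who treats $d_H(K,K\cap\chi)$ for smooth sets and polytopes. Extremes of Voronoi cells are studied in \cite{CC,CDE2}. In the present problem an error depends on the points on both sides of a possibly fractal boundary, and a new point can create an error as well as remove one.

\section*{Approach and main results}

An error of size $r$ at a point $x$ forces the sample to avoid a union of balls $F(x,r)$, which we call a flower. We show that the probability of the error is, on the exponential scale, just the probability that the flower is empty. Summing over a grid defines a deterministic threshold $n^*(r)$. Let
\[
N_r=\min\{n:\ H_k\le r\text{ for all }k\ge n\}
\]
be the number of points needed for precision $r$. Assuming only positive boundary densities, we prove in Theorems~\ref{th:threshold} and~\ref{th:fluct} that, as $r\to0$,
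\begin{equation}\label{eq:intro1}
N_r/n^*(r)\to1\quad\text{a.s.},
\end{equation}
and that the fluctuations of $N_r$ have order exactly $r^{-d}$.

Let $m(r)$ be the least volume of a flower. If $\partial K$ is of class $C^1$, or self-similar in the sense of Assumption~\ref{as:ss}, and has dimension $s$, then
\begin{equation}\label{eq:intro2}
\frac{n\,m(H_n)}{\ln n}\to\frac sd\quad\text{a.s.},\qquad m(r)(N_r-a_r)\law\G,
\end{equation}
for some deterministic $a_r\sim s\ln(1/r)/m(r)$. Near a fractal boundary we have no asymptotic equivalent for the error probabilities, so the usual route to a Gumbel law is closed. We use instead a convexity property in the intensity, which turns estimates on the exponential scale into ratio limits. This argument identifies $a_r$ only to first order.

For $C^{1,\alpha}$ domains and $C^1$ convex bodies in any dimension, and for all planar convex bodies, Theorem~\ref{th:gumbel} gives the limit law of $H_n$ itself, with all constants. In the plane it reads
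\begin{equation}\label{eq:intro3}
\pi nH_n^2-\tfrac12\ln n-\ln\frac{\textnormal{Per}(K)}{\pi}\law\G .
\end{equation}
For smooth sets the error is asymptotically $2^{-1/d}$ times that of the bare sample, which answers the question of \cite{LV}. For irregular sets the gap between the two constants of \cite{LV} cannot always be closed: Theorem~\ref{th:koch} shows that $nH_n^2/\ln n$ oscillates for the Von Koch flake.

\section*{Plan}

Section~\ref{sec:flowers} is deterministic. It introduces flowers and studies them for smooth and self-similar boundaries. Section~\ref{sec:vor} contains the local probability estimates, the threshold, the two limit laws and finally the counter-example.

\section{Flowers}\label{sec:flowers}

\subsection{Definition and stability}

The following condition, called bi-standardness in \cite{LV}, is in force in the whole paper.

\begin{assumption}\label{as:std}
There is $\varepsilon>0$ such that for all $x\in\partial K$ and $r\le1$,
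\[
\Vol(B(x,r)\cap K)\ge\varepsilon r^d,\qquad \Vol(B(x,r)\setminus K)\ge\varepsilon r^d .
\]
\end{assumption}

A ball $B(x,r)$ with $\varrho(x)\le r/2$ contains a ball of radius $r/2$ centred on $\partial K$. So, with a smaller $\varepsilon$, the first bound holds on $K$ and the second on $\cl{K^c}$. By Lebesgue's density theorem, $\Vol(\partial K)=0$.

Given $r\in(0,1/2]$, call $x$ \emph{admissible} if $x\in K$ or $d(x,K)>r$. Its \emph{flower} is
\[
F(x,r)=\begin{cases}\displaystyle\bigcup_{y\in\bar B(x,r)}B(y,d(y,K^c))&\text{if }x\in K,\\[3ex] B(x,d(x,K))&\text{if }d(x,K)>r,\end{cases}
\]
and we put $v(x,r)=\Vol(F(x,r))$. The name is borrowed from the Voronoi flower of a cell (see \cite{CDE1}), in which the balls pass through a fixed nucleus. We always have $B(x,\varrho(x))\subset F(x,r)\subset B(x,\varrho(x)+2r)$, and $F(x,r)\supset\ins K\cap B(x,r)$ if $x\in K$. Hence
\begin{equation}\label{eq:vbounds}
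c\,(r+\varrho(x))^d\le v(x,r)\le C\,(r+\varrho(x))^d .
\end{equation}

The next lemma shows that enlarging the balls of a flower adds little volume, however rough $K$ is.

\begin{lemma}\label{lem:stab}
Let $M\ge1$, $\delta\in(0,1)$, and $x\in K$ with $\varrho(x)\le Mr$. Set
\[
F^\delta(x,r)=K\cap\bigcup_{y\in\bar B(x,r)}B(y,d(y,K^c)+\delta r).
\]
Then, with $C$ depending only on $M$ and $d$,
\[
\Vol(F^\delta(x,r))\le v(x,r)+C\sqrt\delta\,r^d,\qquad v(x,(1-\delta)r)\ge v(x,r)-C\sqrt\delta\,r^d .
\]
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=1$. Let $W=\bar B(0,1)\cup F(0,1)$ and $h=\sqrt{(2M+3)\delta}$. We claim that $F^\delta(0,1)\subset(1+h)W$. Let $p\in B(y,t+\delta)$, where $|y|\le1$ and $t=d(y,K^c)\le M+1$, and put $q=p/(1+h)$. If $|q|\le1$ then $q\in W$. Otherwise $\langle q,q-y\rangle\ge0$, so $|p-y|^2\ge|q-y|^2+h^2$. Therefore
\[
|q-y|^2<(t+\delta)^2-h^2\le t^2,
\]
and again $q\in W$. This proves the claim, and also that $W\subset(1+h)W$. As $K\cap W$ and $F(0,1)$ differ by a subset of $\partial K$,
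\[
\Vol(F^\delta(0,1))\le v(0,1)+((1+h)^d-1)\Vol(W),
\]
which is the first bound. For $\delta<1/3$ the second follows from the inclusion $F(x,r)\subset F^{3\delta}(x,(1-\delta)r)$. For larger $\delta$ it is trivial.
\end{proof}

Partition $\R^d$ into the half-open cubes $Q$ of the grid $r\mathbb Z^d$. Define
\begin{gather*}
v_Q=\inf\{v(x,r):x\in Q\text{ admissible}\},\qquad m(r)=\inf_Qv_Q,\\
Z_r(\lambda)=\sum_Qe^{-\lambda v_Q},
\end{gather*}
with $\inf\emptyset=\infty$. The function $Z_r$ decreases continuously from $\infty$ to $0$. The \emph{threshold} $n^*(r)$ is the solution of
\begin{equation}\label{eq:nstar}
Z_r(n^*(r))=1 .
\end{equation}
The projection of $\partial K$ on a hyperplane has positive $(d-1)$-volume, so $\partial K$ meets at least $cr^{1-d}$ cubes. With \eqref{eq:vbounds} this gives, for $\lambda r^d\ge1$,
\[
cr^{1-d}e^{-C\lambda r^d}\le Z_r(\lambda)\le Cr^{-d}e^{-c\lambda r^d}.
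\]
Consequently, for small $r$ and all $\lambda,h>0$,
\begin{equation}\label{eq:order}
c\le\frac{r^dn^*(r)}{\ln(1/r)}\le C,\qquad Z_r(\lambda+h)\le e^{-chr^d}Z_r(\lambda).
\end{equation}
Note that $m(r)$ is the smaller of $\kappa_dr^d$ and $\inf\{v(x,r):x\in K,\ \varrho(x)\le r\}$. So Lemma~\ref{lem:stab} yields
\begin{equation}\label{eq:mcont}
0\le m(r)-m((1-\delta)r)\le C\sqrt\delta\,r^d .
\end{equation}

\subsection{Homogeneous boundaries}

The threshold simplifies when nearly minimal flowers are found all along the boundary.

\begin{assumption}[Homogeneity]\label{as:hom}
$\partial K$ has Minkowski dimension $s$, and for each $\eta>0$ at least $r^{-s+o(1)}$ cubes satisfy $v_Q\le(1+\eta)m(r)$ as $r\to0$.
\end{assumption}

By a $C^1$ (or $C^{1,\alpha}$) domain we mean a compact set which, near each boundary point, is the subgraph of a function of that class.

\begin{lemma}\label{lem:flat}
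There is $c_0>0$ such that, for small $r$, the inequality
\begin{equation}\label{eq:flat}
v(x,r)\ge(1+c_0)\kappa_dr^d
\end{equation}
holds for all $x\in K$ if $K$ is a $C^1$ domain, and for all $x\in K$ outside a bounded number of cubes if $K$ is a planar convex body. A $C^1$ domain is homogeneous, with $s=d-1$ and $m(r)=\kappa_dr^d$ for small $r$.
\end{lemma}

\begin{proof}
Suppose that all outer unit normals on $\partial K\cap B(x,3r)$ are within $\delta/3$ of $-e$, where $|e|=1$. If $y\in B(x,3r)\setminus K$, the segment $[x,y]$ leaves $K$ at a point with an outer normal $w$ such that $\langle y-x,w\rangle\ge0$. Hence $\langle y-x,e\rangle\le\delta r$. It follows that
\[
F(x,r)\supset B(x+re,(1-\delta)r)\cup\{y\in B(x,r):\langle y-x,e\rangle>\delta r\},
\]
which gives \eqref{eq:flat} for a small fixed $\delta$.

For a $C^1$ domain the condition on the normals holds everywhere once $r$ is small. For a planar convex body, $\partial K\cap B(x,3r)$ lies in an arc of length $Cr$. The condition can fail only if the normal turns by at least $\delta/3$ on this arc, and the total turning is $2\pi$. The last assertion follows because $\{x:d(x,K)=(1+\eta)r\}$ meets at least $cr^{1-d}$ cubes.
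\end{proof}

Say that a similarity $\psi$ \emph{preserves $K$ on} an open set $O$ if $\psi(K\cap O)=K\cap\psi(O)$.

\begin{assumption}[Self-similarity]\label{as:ss}
\
\begin{enumerate}
\item There are a bounded open set $U$ and finitely many similarities $\phi_i$, with ratios $\gamma_i<1$, which preserve $K$ on $U$ and map $U$ onto disjoint subsets of $U$. The Minkowski dimension $s$ of $\partial K$ exists and satisfies $\sum\gamma_i^s=1$.
\item Let $\Gamma$ be the closed subgroup of $(0,\infty)$ generated by the $\gamma_i$. Every small enough ball $B(z,r)$ with $z\in\partial K$ is mapped into $U$ by a similarity which preserves $K$ on this ball, and whose ratio lies in $\Gamma$ and is at least $c/r$.
\end{enumerate}
\end{assumption}

As with covering numbers and Minkowski contents \cite{Lal,Gat}, renewal theory leads to two cases.

\begin{proposition}\label{prop:ss}
Assumption~\ref{as:ss} implies Assumption~\ref{as:hom}. If $\Gamma=(0,\infty)$, then $m(r)/r^d$ has a positive limit as $r\to0$. If $\Gamma=q^{\mathbb Z}$, then $m(qr)=q^dm(r)$ for small $r$.
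\end{proposition}

\begin{proof}
For a word $w$, let $\phi_w$ be the corresponding composite and $\gamma_w$ its ratio. The random walk with steps $-\ln\gamma_i$, taken with probabilities $\gamma_i^s$, has renewal measure $\sum_w\gamma_w^s\delta_{-\ln\gamma_w}$. Fix a small $\eta>0$. By Blackwell's renewal theorem \cite[Chap.~XI]{Fel}, its mass on $[-\ln((1+\eta)t),-\ln t]$ has a positive limit as $t\to0$ in $\Gamma$. So for small $t\in\Gamma$, at least $c_\eta t^{-s}$ words satisfy
\begin{equation}\label{eq:words}
t\le\gamma_w\le(1+\eta)t .
\end{equation}
None of them is a prefix of another, so the sets $\phi_w(U)$ are disjoint.

Let $r,r'$ be small, with $r'/r\in\Gamma$. Choose an admissible $x$ with $\varrho(x)\le(1+\eta)r$ and $v(x,r)\le(1+\eta)^dm(r)$, and let $z\in\partial K$ be nearest to $x$. The flower of $x$ is determined by $K\cap B(z,5r)$. Let $\psi$ map this ball into $U$ as in Assumption~\ref{as:ss}. Its ratio $\tau$ has order $1/r$, so $t=r'/(\tau r)\in\Gamma$ has order $r'$.

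For $w$ as in \eqref{eq:words}, the map $\phi_w\circ\psi$ preserves $K$ on $B(z,5r)$ and has ratio between $r'/r$ and $(1+\eta)r'/r$. The images $x_w$ of $x$ are therefore $r'$-separated and admissible at precision $r'$, and
\[
v(x_w,r')/r'^d\le(1+\eta)^{2d}\,m(r)/r^d .
\]
Taking $r'=r$ proves homogeneity. If $\Gamma=(0,\infty)$, the same inequality shows that $m(r)/r^d$ is Cauchy as $r\to0$. If $\Gamma=q^{\mathbb Z}$, a fixed small $\eta$ in \eqref{eq:words} forces $\gamma_w=t$. Optimising over $x$ then gives $m(r')/r'^d\le m(r)/r^d$, and we may exchange $r$ and $r'$.
\end{proof}

\begin{example}\label{ex:koch}
Let $K$ be the usual Von Koch flake, built on an equilateral triangle $P_0$ of side $t_0$. It satisfies Assumption~\ref{as:std} by \cite[Theorem~1 and Example~1]{LV}. The $j$-th polygon $P_j$ is a union of triangles of the triangular lattice of side $t_j=3^{-j}t_0$. To each lattice edge attach the rhombus spanned by its endpoints and the centres of the two adjacent triangles. These rhombi tile the plane. The flake is the union of $P_j$ and of one \emph{Koch region} over each edge of $\partial P_j$. This region lies in the outer half of the rhombus and has area $\sqrt3\,t_j^2/20$.

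Let $U$ be the open rhombus of a side of $P_0$. The four usual similarities give the first part of Assumption~\ref{as:ss}, with $s=\ln4/\ln3$ and $\Gamma=3^{\mathbb Z}$. A ball of radius at most $ct_j$ lies in the union of the rhombi around one vertex of the tiling. If it is centred on $\partial K$, there are five possible patterns up to similarity: a vertex of $P_j$ with angle $\pi/3$ or $4\pi/3$, an inner triangle with one or two sides on $\partial P_j$, or an outer triangle with one such side. Each pattern occurs inside $U$ at some generation, which gives the second part.
\end{example}

\section{Voronoi approximation}\label{sec:vor}

Let $\nu(\lambda)$, $\lambda\ge0$, be a unit rate Poisson counting process independent of the $X_i$. Then $\chi'_\lambda=\chi_{\nu(\lambda)}$ is a Poisson process of intensity $\lambda$ on $[0,1]^d$, increasing in $\lambda$. Let $T_r$ be the arrival time of the $N_r$-th point. Thus $T_r\le\lambda$ if and only if $d_H(K,K_{\chi'_\mu})\le r$ for all $\mu\ge\lambda$.

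For a finite set $\chi$, call $x$ an \emph{inner witness} if $x\in K$ and $d(x,K_\chi)>r$, and an \emph{outer witness} if $x\in K_\chi$ and $d(x,K)>r$. Then $d_H(K,K_\chi)>r$ if and only if there is a witness. Moreover,
\begin{equation}\label{eq:empty}
x\text{ is a witness}\ \Longrightarrow\ F(x,r)\cap\chi=\emptyset .
\end{equation}
Indeed, a point of $\chi$ in $B(y,d(y,K^c))$ forces $y\in K_\chi$, and a point of $\chi$ in $B(x,d(x,K))$ forces $x\notin K_\chi$.

\subsection{Local estimates}\label{sec:local}

Put $L=\ln(1/r)$. Fix $0<a<b$ and call $\lambda$ \emph{critical} if $aL\le\lambda r^d\le bL$. In each application $a$ is taken small enough and $b$ large enough. All estimates are for $r\to0$, uniformly over critical $\lambda$.

Let $\Omega_\lambda$ be the event that every point of $[0,1]^d$ is at distance less than $Mr$ from $\chi'_\lambda$. Let $\Q$ be the set of cubes that meet $\{\varrho\le Mr\}$. By a covering argument and \eqref{eq:vbounds}, we can fix $M\ge3$ so large that
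\begin{equation}\label{eq:M}
\P(\Omega_\lambda^c)\le r^{3d},\qquad\sum_{Q\in\Q}e^{-\lambda v_Q}\sim Z_r(\lambda).
\end{equation}
Cells are convex, so on $\Omega_\lambda$ the approximation lies in $K+B(0,Mr)$. By \eqref{eq:empty}, every witness then has $\varrho(x)<Mr$.

Let $B_Q$ be the ball concentric with $Q$ of radius $M'r$, where $M'=2M+2\sqrt d+4$. For $Q\in\Q$ it contains the flowers of all admissible points of $Q$. Define
\begin{align*}
E_Q(\lambda)&=\{Q\text{ contains a witness for }\chi'_\lambda\cap B_Q\},\\
E^*_Q(\lambda)&=\textstyle\bigcup_{\mu\ge\lambda}E_Q(\mu).
\end{align*}
On $\Omega_\lambda$, restricting the sample to $B_Q$ does not change the witnesses in $Q$, at time $\lambda$ or later.

\begin{lemma}\label{lem:local}
Uniformly over $Q\in\Q$ and over sets $A\subset Q$ of admissible points,
\begin{equation}\label{eq:upper}
\P(\exists x\in A:\ F(x,r)\cap\chi'_\lambda=\emptyset)\le r^{o(1)}\exp\Big(-\lambda\inf_{x\in A}v(x,r)\Big).
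\end{equation}
Moreover $\P(E_Q(\lambda))$ and $\P(E^*_Q(\lambda))$ are both equal to $r^{o(1)}e^{-\lambda v_Q}$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, and take $\delta r$-nets of $A\cap K$ and of $A\setminus K$, with at most $C\delta^{-d}$ points. Let $x'$ be a net point of the same type as $x$ with $|x-x'|\le\delta r$. Then $F(x,r)$ contains $F(x',(1-\delta)r)$ if $x\in K$, and $B(x',\varrho(x')-2\delta r)$ otherwise. By Lemma~\ref{lem:stab}, these sets have volume at least $v(x',r)-C\sqrt\delta\,r^d$. A union bound gives \eqref{eq:upper}, since $\delta$ is arbitrary. A flower that is empty at a time $\mu\ge\lambda$ is empty at time $\lambda$, so \eqref{eq:empty} gives the upper bound for $\P(E^*_Q(\lambda))$.

It remains to bound $\P(E_Q(\lambda))$ from below. Choose an admissible $x\in Q$ with $v(x,r)\le v_Q+\delta r^d$, and write $\chi=\chi'_\lambda\cap B_Q$. All the sets used below lie in $B_Q$.

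Suppose that $x\in K$. Take a $\delta r$-net of $\cl{K^c}\cap\bar B(x,\varrho(x)+2r)$, with at most $C\delta^{-d}$ points. Consider two events: $\chi$ misses $F^{2\delta}(x,r)$, and $\chi$ meets $B(z,\delta r)\setminus K$ for every net point $z$. They concern $K$ and $K^c$ respectively, so they are independent. The second has probability tending to $1$ by Assumption~\ref{as:std}. If both occur, every $y\in\bar B(x,r)$ satisfies
\[
d(y,\chi\setminus K)<d(y,K^c)+2\delta r\le d(y,\chi\cap K).
\]
So the closed set $K_\chi$ misses $\bar B(x,r)$, and $x$ is a witness.

Suppose that $d(x,K)>r$, and let $z\in\partial K$ be nearest to $x$. Then $x$ is a witness if $\chi$ misses $B(x,\varrho(x)+\delta r)\setminus K$ and meets $B(z,\delta r)\cap K$. Again the two events are independent and the second has probability tending to $1$.

In both cases, using Lemma~\ref{lem:stab} in the first, we get
\[
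\P(E_Q(\lambda))\ge\tfrac12\exp(-\lambda v_Q-C\sqrt\delta\,L).\qedhere
\]
\end{proof}

Errors occur in clumps of nearby cubes. To count each clump once, order $\Q$, and call $Q$ and $Q'$ \emph{neighbours} if $B_Q\cap B_{Q'}\neq\emptyset$.

\begin{lemma}\label{lem:poisson}
For $Q\in\Q$, let $A_Q$ be an event determined by the points falling in $B_Q$ and their arrival times. Let $\tilde A_Q$ be the event that $A_Q$ occurs and that $A_{Q'}$ fails for all neighbours $Q'<Q$. Put
\[
p=\max\P(A_Q),\qquad\Sigma=\sum\P(A_Q),\qquad\Lambda=\sum\P(\tilde A_Q).
\]
If $p$ is small enough, then $c\Sigma\le\Lambda\le\Sigma$ and
\[
|\P(\text{no }A_Q\text{ occurs})-e^{-\Lambda}|\le Cp\Lambda .
\]
\end{lemma}

\begin{proof}
Suppose that $A_Q$ occurs. Move repeatedly to a smaller neighbour whose event occurs, until some $\tilde A_{Q'}$ is reached. Either $Q'$ is a neighbour of $Q$ (possibly $Q$ itself), or the path visits a cube that is a neighbour of a neighbour of $Q$ but not a neighbour of $Q$. The event of such a cube is independent of $A_Q$. Thus
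\[
\P(A_Q)\le\sum_{Q'\text{ neighbour of }Q}\P(\tilde A_{Q'})+Cp\,\P(A_Q),
\]
and summing gives $\Sigma\le C\Lambda$.

No $A_Q$ occurs if and only if no $\tilde A_Q$ does. Each $\tilde A_Q$ is independent of the family of those $\tilde A_{Q'}$ with $d(Q,Q')>6M'r$. The Chen--Stein bound \cite[Theorem~1]{AGG} states that the error in the lemma is then at most
\[
\sum_{d(Q,Q')\le6M'r}\Big(\P(\tilde A_Q)\P(\tilde A_{Q'})+\mathbf 1_{Q\ne Q'}\P(\tilde A_Q\cap\tilde A_{Q'})\Big).
\]
For distinct neighbours, $\tilde A_Q\cap\tilde A_{Q'}$ is empty. For non-neighbours its probability is at most $\P(A_Q)\P(A_{Q'})$. So the sum is at most $Cp\Sigma$.
\end{proof}

\subsection{The sharp threshold}

\begin{theorem}\label{th:threshold}
Let $K$ satisfy Assumption~\ref{as:std}, and let $\eta\in(0,1)$. Almost surely, for all large enough $n$ and all $r\in(0,1/2]$,
\begin{align}
n\ge(1+\eta)n^*(r)\ &\Longrightarrow\ H_n\le r,\label{eq:above}\\
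n\le(1-\eta)n^*(r)\ &\Longrightarrow\ H_n>r.\label{eq:below}
\end{align}
In particular $N_r/n^*(r)\to1$ almost surely as $r\to0$.
\end{theorem}

\begin{proof}
Constants may depend on $\eta$. For $\lambda=(1+\eta)n^*(r)$, Lemma~\ref{lem:local}, \eqref{eq:order} and \eqref{eq:M} give
\[
\P(T_r>\lambda)\le r^{3d}+r^{o(1)}Z_r(\lambda)\le r^c .
\]
Let $I_k=\{r:(1+\eta)^{k-1}<n^*(r)\le(1+\eta)^k\}$. For large $k$ we have $r\le e^{-ck}$ on $I_k$. The events $\{T_r>(1+\eta)^{k+1}\}$, $r\in I_k$, are nested, so their union has probability at most $e^{-ck}$. By the Borel--Cantelli lemma, and since $\eta$ is arbitrary, $\limsup_{r\to0}T_r/n^*(r)\le1$ almost surely. As $\nu(\lambda)\sim\lambda$, the same holds for $N_r=\nu(T_r)$. This gives \eqref{eq:above} for small $r$. It also shows that $H_n\to0$, which covers the other values of $r$.

For \eqref{eq:below}, fix a large $n$. By \eqref{eq:order}, the set of $r$ with $n\le(1-\eta)n^*(r)$ contains $c(n^{-1}\ln n)^{1/d}$ and is bounded by $C(n^{-1}\ln n)^{1/d}$. The events $\{H_n\le r\}$ are nested. So it suffices to bound their probabilities by a summable sequence, uniformly over the $r$ in this set that lie between these two values.

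For such $r$ the intensity $\lambda=n$ is critical, and $Z_r(n)\ge r^{-c}$ by \eqref{eq:order}. Hence $\sum_\Q\P(E_Q(n))\ge r^{-c}$. Split $\Q$ into a bounded number of classes, in each of which the balls $B_Q$ are disjoint. Independence within the class with the largest sum gives
\[
\P(d_H(K,K_{\chi'_n})\le r)\le r^{3d}+\exp(-r^{-c}).
\]
Since $\P(\nu(n)=n)\ge c/\sqrt n$, we conclude that $\P(H_n\le r)\le Cn^{-2}$.
\end{proof}

\begin{corollary}\label{cor:hom}
If $K$ is homogeneous, then $n^*(r)\sim s\ln(1/r)/m(r)$ and
\[
\frac{n\,m(H_n)}{\ln n}\longrightarrow\frac sd\quad\text{a.s.}
\]
In particular $n\kappa_dH_n^d/\ln n\to(d-1)/d$ for a $C^1$ domain, and $nH_n^d/\ln n$ has a positive deterministic limit under Assumption~\ref{as:ss} with $\Gamma=(0,\infty)$.
\end{corollary}

\begin{proof}
The family $\Q$ has $r^{-s+o(1)}$ elements. So \eqref{eq:M} and Assumption~\ref{as:hom} give, for critical $\lambda$,
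\begin{equation}\label{eq:Zhom}
Z_r(\lambda)=r^{-s+o(1)}e^{-\lambda m(r)},
\end{equation}
whence the equivalent of $n^*(r)$. By Theorem~\ref{th:threshold}, eventually $H_n>0$ and
\[
(1-\eta)n^*(H_n)<n<(1+\eta)n^*((1-\eta)H_n).
\]
With \eqref{eq:mcont} this gives $n\sim s\ln(1/H_n)/m(H_n)$, and therefore $\ln n\sim d\ln(1/H_n)$. The special cases follow from Lemma~\ref{lem:flat} and Proposition~\ref{prop:ss}.
\end{proof}

\begin{remark}
For a $C^2$ domain, $n\kappa_d\,d_H(K,K\cap\chi_n)^d/\ln n\to2(d-1)/d$ in probability \cite{LV,Pen}. Hence $H_n/d_H(K,K\cap\chi_n)\to2^{-1/d}$ in probability.
\end{remark}

\begin{example}\label{ex:poly}
Let $K$ be a convex polytope with interior points. For a proper face $\Phi$, let $C_\Phi$ be the tangent cone of $K$ along $\Phi$, with apex $0$, and let $v_\Phi$ be the volume of the flower $F(0,1)$ of this cone. Then, almost surely,
\[
\frac{nH_n^d}{\ln n}\longrightarrow\frac1d\max\Big(\frac{d-1}{\kappa_d},\ \max_\Phi\frac{\dim\Phi}{v_\Phi}\Big).
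\]
Indeed, flowers of inner points increase with the set, so $v(x,r)\le v_\Phi r^d$ on $\Phi$. Conversely, let $x\in K$ with $\varrho(x)\le3r$. The facet hyperplanes within distance $3r$ of $x$ cut out a face $\Phi$ with $d(x,\Phi)\le Cr$. Then $K\supset(x+C_\Phi)\cap B(x,3r)$, so $v(x,r)\ge v_\Phi r^d$. Thus, for critical $\lambda$ and up to a factor $r^{o(1)}$, $Z_r(\lambda)$ equals
\[
r^{1-d}e^{-\lambda\kappa_dr^d}+\sum_\Phi r^{-\dim\Phi}e^{-\lambda v_\Phi r^d},
\]
and Theorem~\ref{th:threshold} applies. For $d\ge3$, a sharp enough ridge dominates the facets.
\end{example}

\begin{remark}\label{rem:boundary}
There is a version of Theorem~\ref{th:threshold} for boundaries. Let $K'=\cl{K^c}$. Almost surely $K'_\chi$ is the union of the cells not used in $K_\chi$, and $\partial K_\chi=K_\chi\cap K'_\chi$. If $d_H(\partial K,\partial K_\chi)>r$, then either some $x\in\partial K$ is an inner witness for $K$ or for $K'$, or some $x\in\partial K_\chi$ has $\varrho(x)>r$, in which case $B(x,\varrho(x))$ is empty. Define $n^*(r)$ with these two types of points, using the smaller of the two flowers for the first type and the ball for the second. Then the theorem holds for $d_H(\partial K,\partial K_{\chi_n})$, with the conclusion of \eqref{eq:below} weakened to an error larger than $(1-\eta)r$.

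Only the lower bound of Lemma~\ref{lem:local} for the second type needs a change. Say $x\notin K$, and move $x$ by $2\delta r$ towards its nearest boundary point, to $x_1$. Make $x_1\in K_\chi$ as in that lemma. Require also a sample point in $B(x,\varrho(x))\setminus B(x_1,\varrho(x_1)+\delta r)$, a subset of $K^c$ that contains a ball of radius $\delta r$. Then $x\notin K_\chi$, so $[x,x_1]$ meets $\partial K_\chi$.
\end{remark}

\subsection{Fluctuations for irregular sets}

\begin{theorem}\label{th:fluct}
Let $K$ satisfy Assumption~\ref{as:std}. There are numbers $a_r\sim n^*(r)$ such that $r^d(N_r-a_r)$ is tight as $r\to0$, and all its limit laws are atomless. If $K$ is homogeneous, then
\[
m(r)(N_r-a_r)\law\G .
\]
This holds in particular for $C^1$ domains and under Assumption~\ref{as:ss}.
\end{theorem}

The proof uses a device familiar from statistical mechanics: a uniform approximation of a convex function also controls its derivative.

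\begin{proof}
Apply Lemma~\ref{lem:poisson} to $A_Q=E^*_Q(\lambda)$, and write $\Lambda_r(\lambda)$ for $\Lambda$. By Lemma~\ref{lem:local} and \eqref{eq:vbounds}, $p\le r^c$. Hence, for critical $\lambda$,
\begin{gather}
\Lambda_r(\lambda)=r^{o(1)}Z_r(\lambda),\label{eq:LZ}\\
|\P(T_r\le\lambda)-e^{-\Lambda_r(\lambda)}|\le r^{3d}+Cr^c\Lambda_r(\lambda).\label{eq:PT}
\end{gather}

The event $\tilde A_Q$ depends only on the points falling in a ball of radius $3M'r$, whose volume we write $Vr^d$. In their order of arrival, these points form an iid uniform sequence, independent of the arrival times. The event is determined by this sequence and by the number $k$ of its terms that have arrived at time $\lambda$. So its conditional probability given $k$ does not depend on $\lambda$, and
\[
\Lambda_r(\lambda)=e^{-\lambda Vr^d}\sum_{k\ge0}\alpha_{k,r}\lambda^k\qquad\text{with }\alpha_{k,r}\ge0 .
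\]
Put $g_r(u)=L^{-1}\ln\Lambda_r(uLr^{-d})$ for $u\in[a,b]$. By H\"older's inequality, the smooth function
\begin{equation}\label{eq:convex}
\theta\longmapsto g_r(e^\theta)+Ve^\theta\quad\text{is convex.}
\end{equation}

By \eqref{eq:LZ} and \eqref{eq:M}, $g_r-z_r\to0$ uniformly on $[a,b]$, where
\[
z_r(u)=L^{-1}\ln\sum_{Q\in\Q}\exp(-uLv_Qr^{-d}).
\]
By \eqref{eq:vbounds}, the slopes of $z_r$ lie in an interval $[-\overline\omega_r,-\underline\omega_r]$ with $c\le\underline\omega_r\le\overline\omega_r\le C$. In the homogeneous case, \eqref{eq:Zhom} allows us to take instead $z_r(u)=s-u\,m(r)r^{-d}$, so that $\underline\omega_r=\overline\omega_r=m(r)r^{-d}$.

Let $u$ range over a compact subset of $(a,b)$, and fix a small $h>0$. By \eqref{eq:convex},
\begin{align*}
u\,(g_r'(u)+V)&\le\frac{g_r(ue^h)-g_r(u)+Vu(e^h-1)}{h}\\
&\le u\,(V-\underline\omega_r)\frac{e^h-1}{h}+o(1).
\end{align*}
The difference quotient between $ue^{-h}$ and $u$ gives the corresponding lower bound. Letting $r\to0$ and then $h\to0$, we obtain uniformly in $u$
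\begin{equation}\label{eq:slope}
-\overline\omega_r-o(1)\le g_r'(u)=r^{-d}(\ln\Lambda_r)'(uLr^{-d})\le-\underline\omega_r+o(1).
\end{equation}

By \eqref{eq:order}, we may assume that $u_r=r^dn^*(r)/L$ stays in a compact subset of $(a,b)$. By \eqref{eq:LZ}, $g_r(u_r)\to0$. So \eqref{eq:slope} provides $a_r\sim n^*(r)$ with $\Lambda_r(a_r)=1$. Integrating \eqref{eq:slope} and using \eqref{eq:PT}, we find that, uniformly for bounded $t$ and up to $o(1)$, the probability $\P(T_r\le a_r+tr^{-d})$ lies between
\[
\exp(-e^{-\underline\omega_rt})\quad\text{and}\quad\exp(-e^{-\overline\omega_rt}).
\]
This gives tightness, and the Gumbel limit in the homogeneous case. By \eqref{eq:slope}, the functions $t\mapsto\ln\Lambda_r(a_r+tr^{-d})$ are equi-Lipschitz on bounded intervals, so limit laws have no atoms. Finally, Kolmogorov's inequality gives $N_r-T_r=\nu(T_r)-T_r=O_\P(\sqrt{a_r})=o_\P(r^{-d})$.
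\end{proof}

\subsection{The limit law for smooth and convex sets}

Set
\[
\beta_d=\frac{(d-1)(d-2)}{2d},\qquad c_d=\frac{\kappa_{d-1}^d}{d\,\kappa_d^{\,d-1+1/d}}\Big(\frac{\pi}{2d}\Big)^{(d-1)/2}.
\]
In the plane, $\beta_2=0$ and $c_2=1/\pi$.

\begin{theorem}\label{th:gumbel}
Let $K$ be a $C^{1,\alpha}$ domain for some $\alpha\in(0,1]$, or any convex body. Let $S$ be its surface area, and
\[
u_n=\frac{d-1}{d}\ln n+\beta_d\ln\Big(\frac{d-1}d\ln n\Big)+\ln(c_dS).
\]
Then
\begin{equation}\label{eq:g1}
n\kappa_d\sup_{x\in K_{\chi_n}}d(x,K)^d-u_n\law\G .
\end{equation}
If moreover $\partial K$ is of class $C^1$ or $d=2$, then
\begin{equation}\label{eq:g2}
n\kappa_dH_n^d-u_n\law\G,\qquad n\kappa_d\,d_H(\partial K,\partial K_{\chi_n})^d-u_n-\ln2\law\G .
\end{equation}
The same limits hold with Poisson input of intensity $n$.
\end{theorem}

Example~\ref{ex:poly} shows that \eqref{eq:g2} fails for some convex bodies when $d\ge3$.

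We first compute how far a typical cell reaches in a given direction. We do so by counting extremal vertices, as Calka, D'Errico and Enriquez \cite{CDE2} do for the vertex farthest from the nucleus.

\begin{lemma}\label{lem:tail}
Add the origin to a Poisson process of intensity $\lambda$ on $\R^d$, and fix a unit vector $e$. Let $\Psi(u)$ be the probability that the cell of the origin meets $\{y:\langle y,e\rangle>u\}$. As $\ell=\lambda\kappa_du^d\to\infty$,
\[
\Psi(u)\sim\frac{\kappa_{d-1}^d}{\kappa_d^{d-1}}\Big(\frac{\pi\ell}{2d}\Big)^{(d-1)/2}e^{-\ell}.
\]
\end{lemma}

\begin{proof}
Almost surely the cell has a unique highest vertex $y$ in the direction $e$. It is the centre of an empty ball whose boundary passes through $0$ and through $d$ points $x_1,\dots,x_d$ of the process. Among such centres it is characterised by the fact that $e$ lies in the positive hull $\textnormal{pos}(x_1,\dots,x_d)$.

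Write $x_i=y+|y|w_i$ with $|w_i|=1$, and $\theta=y/|y|$. Varying $w_i$ moves $x_i$ orthogonally to $w_i$, and the component of $dx_i$ along $w_i$ is $\langle w_i+\theta,dy\rangle$. So the Jacobian is $|y|^{d(d-1)}|\det(w_i+\theta)_i|$. The Mecke formula \cite[Chap.~4]{LP} gives
\[
\Psi(u)=\lambda^d\int_{\langle y,e\rangle>u}|y|^{d(d-1)}e^{-\lambda\kappa_d|y|^d}J(y/|y|)\,dy,
\]
where, with surface measure on the sphere,
\[
J(\theta)=\frac1{d!}\int|\det(w_i+\theta)_i|\,\mathbf 1\{e\in\textnormal{pos}(w_i+\theta)_i\}\,dw_1\cdots dw_d .
\]
The function $J$ is bounded, and continuous by dominated convergence. Laplace's method at $y=ue$ yields
\begin{equation}\label{eq:laplace}
\Psi(u)\sim J(e)\Big(\frac{\ell}{\kappa_d}\Big)^d\frac1{d\ell}\Big(\frac{2\pi}{d\ell}\Big)^{(d-1)/2}e^{-\ell}.
\end{equation}

Let $\bar w_i$ be the projection of $w_i$ on $e^\perp$, and $\Delta_i=|\det(\bar w_j)_{j\ne i}|$. Almost everywhere, $e\in\textnormal{pos}(w_i+e)_i$ if and only if $0\in\textnormal{conv}(\bar w_i)_i$. In that case the cofactors along the coordinate $e$ all have the same sign, so
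\[
|\det(w_i+e)_i|=\sum_i(1+\langle w_i,e\rangle)\Delta_i .
\]
The terms $\langle w_i,e\rangle\Delta_i$ integrate to zero, by reflecting $w_i$ in $e^\perp$. Exactly one of the $2^{d-1}$ choices of signs puts $0$ in $\textnormal{conv}(\bar w_1,\pm\bar w_2,\dots,\pm\bar w_d)$. Hence
\[
J(e)=\frac{d\kappa_d}{2^{d-1}}\cdot\frac1{(d-1)!}\int\Delta_1\,dw_2\cdots dw_d .
\]
By \cite[Sec.~5.3]{Schn}, the second factor is the volume of the zonoid in $e^\perp$ with support function $\xi\mapsto\frac12\int|\langle w,\xi\rangle|\,dw=\kappa_{d-1}|\xi|$. This is a ball of radius $\kappa_{d-1}$, of volume $\kappa_{d-1}^d$. Substituting in \eqref{eq:laplace} ends the proof.
\end{proof}

Let $\sigma$ be the signed distance to $\partial K$, equal to $\varrho$ outside $K$ and to $-\varrho$ inside.

\begin{lemma}\label{lem:good}
Let $K$ be as in Theorem~\ref{th:gumbel}, and put $\alpha=1/2$ in the convex case. The sets $\{-u\le\sigma\le0\}$ and $\{0\le\sigma\le u\}$ have volume equivalent to $Su$ as $u\to0$. Outside a set of volume $O(r^{1+\alpha})$, every $p$ with $\varrho(p)\le Mr$ is \emph{good}, in the sense that for some unit vector $e$,
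\[
|\sigma(y)-\sigma(p)-\langle y-p,e\rangle|\le Cr^{1+\alpha}\qquad\text{for all }y\in B(p,2Mr).
\]
\end{lemma}

\begin{proof}
For a $C^{1,\alpha}$ domain the volume asymptotics are classical. All points are good, since at scale $r$ the boundary is within $Cr^{1+\alpha}$ of a tangent hyperplane.

For a convex body we use inner parallel sets, as in \cite{SW}. Let $t=\sqrt r$. The convex body $K_t=\{\sigma\le-t\}$ contains a translate of $(1-Ct)K$. For $w\in\partial K_t$, let $w+te$ be a nearest point of $\partial K$. Then $B(w,t)\subset K\subset\{y:\langle y-w,e\rangle\le t\}$, so
\[
\langle y-w,e\rangle-t\le\sigma(y)\le|y-w|-t .
\]
Within distance $Cr$ of $w+te$, the two bounds differ by at most $Cr^2/t$. So for $|u|\le Mr$ the point $w+(t+u)e$ is good and lies in $\{\sigma=u\}$. Its metric projection on $K_t$ is $w$.

This projection is $1$-Lipschitz, and surface area is monotone on convex bodies. So the good part of $\{\sigma=u\}$ has area at least $(1-Ct)S$, while the whole level set has area $S+O(|u|)$. The coarea formula gives both assertions.
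\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gumbel}]
Fix $t\in\R$ and define $r$ by $\ell:=n\kappa_dr^d=u_n+t$. We begin with Poisson input of intensity $\lambda=n$. Note that $nre^{-\ell}$ and $r^{1-d}e^{-\ell}$ are at most $\ell^C$. Rounding centres and radii to a mesh $r/\ell$ shows that, for any $p$ near $\partial K$ and any $v>0$,
\begin{equation}\label{eq:net}
\P\left(\begin{array}{c}B(p,Cr)\text{ contains two empty balls, possibly equal,}\\ \text{whose union has volume at least }v\end{array}\right)\le\ell^Ce^{-nv}.
\end{equation}

Call a nucleus $p\in K$ \emph{protruding} if its cell contains a point $y$ with $\sigma(y)>r$ and $|y-p|\le Mr$. This depends only on the sample in $B(p,2Mr)$. It implies that $\varrho(p)\le Mr$, and that $B(y,|y-p|)$ is an empty ball of radius greater than $r$. On $\Omega_n$, there is an outer witness if and only if some nucleus protrudes.

\emph{Step 1: the mean number of protruding nuclei.} By the Mecke formula this number is $n\int_Kf(p)\,dp$, where $f(p)$ is the probability that $p$ protrudes when it is added to the sample. By \eqref{eq:net}, points that are not good contribute at most $nr^{1+\alpha}\ell^Ce^{-\ell}\to0$. Also by \eqref{eq:net}, the cell of $p$ leaves $B(p,Mr)$ with probability at most $e^{-2\ell}$. So for good $p$,
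\[
\Psi(r+\varrho(p)+Cr^{1+\alpha})-e^{-2\ell}\le f(p)\le\Psi(r+\varrho(p)-Cr^{1+\alpha}).
\]
By Lemma~\ref{lem:tail}, both values of $\Psi$ are equivalent to $\Psi(r+\varrho(p))$, uniformly in $p$. Since $\Psi$ is monotone, the volume asymptotics of Lemma~\ref{lem:good} show that the mean number is, up to $o(1)$, equivalent to
\[
nS\int_0^{Mr}\Psi(r+u)\,du\sim nS\,\Psi(r)\frac{r}{d\ell}\sim c_dS\,n^{(d-1)/d}\ell^{\beta_d}e^{-\ell}\longrightarrow e^{-t}.
\]

\emph{Step 2: protruding nuclei are isolated.} We show that the mean number of protruding $p$ having another protruding $p'$ within distance $3M'r$ tends to $0$. We may assume that $p$ is good. Let $y,y'$ be the associated points, and put $\delta=\ell^{-3/4}$.

Suppose that $|y-y'|>\delta r$, or that one of the two empty balls has radius greater than $(1+\delta)r$. Then their union has volume at least $(1+c\delta)\kappa_dr^d$. By \eqref{eq:net}, this case contributes at most $nr\ell^C\exp(-\ell-c\ell^{1/4})\to0$.

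Otherwise $p$ and $p'$ both lie in $\bar B(y,(1+2\delta)r)$. As $p$ is good, $\langle y-p,e\rangle$ and $\langle y-p',e\rangle$ both exceed $r-Cr^{1+\alpha}$. So the two nuclei lie in a cap of height $3\delta r$. Therefore $p'$ lies in a deterministic cylinder centred at $p$, with axis $e$, height $C\delta r$ and radius $C\sqrt\delta\,r$. Adding $p'$ can only shrink the cell of $p$. By the Mecke formula for pairs, this case contributes at most
\[
Cnr^d\delta^{(d+1)/2}\cdot n\int_Kf(p)\,dp\le C\ell^{-1/8}\to0 .
\]

\emph{Step 3: the Poisson limit.} Apply Lemma~\ref{lem:poisson} to the events that $Q$ contains a protruding nucleus. Their probabilities are at most $\ell^Ce^{-\ell}$. The number of events $\tilde A_Q$ that occur lies between the number of isolated protruding nuclei and the number of all protruding nuclei. So $\Lambda\to e^{-t}$, which proves \eqref{eq:g1}.

\emph{Step 4: inner witnesses.} Assume from now on that $\partial K$ is $C^1$ or $d=2$. By \eqref{eq:upper}, the probability that some point of $K\cap\bigcup\Q$ satisfying \eqref{eq:flat} has an empty flower is at most $r^{1-d+o(1)}e^{-(1+c_0)\ell}\to0$. By Lemma~\ref{lem:flat}, the other points lie in a bounded number of cubes, each of which contributes at most $r^c$. So with high probability there is no inner witness. This proves the first limit in \eqref{eq:g2}.

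\emph{Step 5: boundaries.} Recall $K'=\cl{K^c}$ from Remark~\ref{rem:boundary}. Inequality \eqref{eq:flat} holds for $K'$ at all points of $\partial K$. For a $C^1$ boundary the proof is the same, and for a convex body $K'$ contains a half-space through the point. The bound \eqref{eq:upper} is local, so it applies to $K'$. Hence with high probability no point of $\partial K$ is an inner witness for $K$ or $K'$. Then $\partial K$ is within distance $r$ of $\partial K_\chi$, where $\chi$ is the sample.

Now also call a nucleus $p\notin K$ protruding if its cell contains a point $y$ with $\sigma(y)<-r$ and $|y-p|\le Mr$. Work on $\Omega_n$. A point of $\partial K_\chi$ lies in cells of both kinds, so if it has $\varrho>r$ then some nucleus protrudes.

Conversely, let $y$ be associated with a protruding nucleus. There is a segment starting at $y$ along which $\varrho$ is non-decreasing and reaches $Mr$. For a $C^1$ boundary, or outside a convex body, follow the normal at the nearest boundary point. Inside a convex body, move towards the centre of a largest inscribed ball. The end of the segment lies only in cells whose nuclei are on its own side of $\partial K$. So the segment meets $\partial K_\chi$, at a point with $\varrho>r$.

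Thus, with high probability, $d_H(\partial K,\partial K_\chi)>r$ exactly when a nucleus of either kind protrudes. Steps 1 and 2 apply to each kind, with $\sigma$ replaced by $-\sigma$ for the second. Two nuclei of different kinds have $|y-y'|>2r$, so they fall under the first case of Step 2. Hence $\Lambda\to2e^{-t}$, which gives the second limit in \eqref{eq:g2}.

\emph{Step 6: binomial input.} Let $\lambda_\pm=n\pm n^{2/3}$. With high probability both $\chi_n$ and $\chi'_n$ lie between $\chi'_{\lambda_-}$ and $\chi'_{\lambda_+}$. The event $\Omega_{\lambda_-}$, and the absence of the empty flowers considered in Steps 4 and 5, have high probability for $\chi'_{\lambda_-}$. They persist when points are added. So it is enough to show that $\chi_n$ and $\chi'_n$ have the same protruding nuclei.

If they do not, some $B_Q$ with $Q\in\Q$ contains both a ball of radius $r$ that misses $\chi'_{\lambda_-}$ and a point of $\chi'_{\lambda_+}\setminus\chi'_{\lambda_-}$. By independence and \eqref{eq:net}, this has probability at most $r^{1-d}\ell^Ce^{-\ell}\,n^{2/3}r^d\to0$.
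\end{proof}

\subsection{A counter-example}

For the Von Koch flake, Theorem~\ref{th:fluct} gives a Gumbel law and Proposition~\ref{prop:ss} shows that $m(r)/r^2$ is periodic in $\ln r$. We now prove that this function is not constant, so that there is no exact constant in the rate $(n^{-1}\ln n)^{1/2}$.

\begin{theorem}\label{th:koch}
Let $K$ be the Von Koch flake. There are deterministic sequences $n_j,n_j'\to\infty$ such that, almost surely,
\[
\liminf_j\frac{n_jH_{n_j}^2}{\ln n_j}>0.525,\qquad\limsup_j\frac{n'_jH_{n'_j}^2}{\ln n'_j}<0.518 .
\]
In particular $nH_n^2/\ln n$ does not converge, even in distribution.
\end{theorem}

\begin{proof}
Keep the notation of Example~\ref{ex:koch}, and let $R_j=t_j/\sqrt3$. We show that for large $j$,
\begin{equation}\label{eq:koch}
m(R_j)\ge1.219\,R_j^2,\qquad m(t_j)\le1.201\,t_j^2 .
\end{equation}
The theorem then follows from Theorem~\ref{th:threshold} and Corollary~\ref{cor:hom}, with $n_j=\lfloor(1-\eta)n^*(t_j)\rfloor$, $n_j'=\lceil(1+\eta)n^*(R_j)\rceil$ and $\eta$ small. Indeed $s/2.402>0.525$ and $s/2.438<0.518$.

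\emph{The lower bound.} Write $R=R_j$. For a lattice triangle $T\subset P_j$, let $K_T$ be the flake built on $T$. The Koch region over a side of $T$ is either a Koch region of $K$ or a subset of an adjacent triangle of $P_j$. Hence $K=\bigcup_TK_T$. The flake $K_T$ has area $6\sqrt3R^2/5$ and is invariant under the rotation of angle $\pi/3$ about its centre $o$. It lies in $\bar B(o,R)$ and contains $D=B(o,R/\sqrt3)$.

Let $x\in K_T$. As $|x-o|\le R$, the flower $F(x,R)$ contains $D$. Also, $x$ lies in a sector of $\bar B(o,R)$ of angle $\pi/3$. This sector has diameter $R$, so the flower contains the part of $\ins{K_T}$ in it. Therefore
\[
\frac{v(x,R)}{R^2}\ge\frac\pi3+\frac16\Big(\frac{6\sqrt3}5-\frac\pi3\Big)=\frac{5\pi}{18}+\frac{\sqrt3}5>1.219 .
\]
Flowers of outer points have area at least $\pi R^2$, so the first bound in \eqref{eq:koch} holds.

\emph{The upper bound.} Rescale so that $t_j=1$. Put a vertex of $P_0$ at the origin, with its sides in the directions of angles $0$ and $\pi/3$. Then $z=(1,0)$ belongs to $\partial K$. The flake is symmetric about the line through $0$ and $y_0=(\cos\frac\pi6,\sin\frac\pi6)$. Let $\Pi$ be the half-plane bounded by this line that contains $z$. We bound the area of $F(0,1)\cap\Pi$.

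Apart from the Koch region over $[0,z]$, the Koch region over the horizontal side of $P_0$ consists of points with first coordinate at least $1$. So $K\cap\bar B(0,1)\cap\Pi$ is made of a sector of area $\pi/12$ and a Koch region of area $\sqrt3/20$. It meets the unit circle in the arc from $z$ to $y_0$.

Now let $p\in F(0,1)\cap\Pi$ with $|p|>1$. The set $\{y:|y-p|<d(y,K^c)\}$ is an intersection of half-planes, and is contained in $K$. It contains $p$ and meets $\bar B(0,1)$, so it contains a point $y$ of the unit circle. By symmetry we can take $y\in\Pi$. Then $y$ is on the arc from $z$ to $y_0$, and $|y-p|^2<|y-z|^2$.

The arc lies in the triangle with vertices $z$, $y_0$ and $y_1=(1,2-\sqrt3)$, the point where the tangents at $z$ and $y_0$ meet. The last inequality is affine in $y$ and fails at $z$, so it holds at $y_0$ or at $y_1$. Thus $p\in D_0\cup D_1$, where $D_i=B(y_i,|y_i-z|)$.

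The radius $[y_0,z]$ has squared length $2-\sqrt3$. It cuts the half-disc $D_0\cap\Pi$ into a sector of angle $5\pi/12$, which lies in $\bar B(0,1)$, and a sector of angle $7\pi/12$. The set $D_1\setminus D_0$ lies beyond the common chord of the two circles, hence in a circular segment of $D_1$ with central angle $\pi/3$. Adding the four areas,
\[
\frac{v(0,1)}2\le\frac\pi{12}+\frac{\sqrt3}{20}+\frac{7\pi}{24}(2-\sqrt3)+\Big(\frac\pi6-\frac{\sqrt3}4\Big)(2-\sqrt3)^2<0.6005 ,
\]
which is the second bound in \eqref{eq:koch}.
\end{proof}

\begin{remark}
Outer witnesses alone would give the constant $s/(2\pi)\approx0.2$ for the flake. Along the sequence $n_j$, the largest error therefore comes from a part of $K$ that the approximation misses. For a smooth set it comes from a cell that protrudes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989).

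\bibitem{CC} P.~Calka and N.~Chenavier. Extreme values for characteristic radii of a Poisson--Voronoi tessellation. \emph{Extremes} 17 (2014).

\bibitem{CDE1} P.~Calka, Y.~Demichel and N.~Enriquez. Large planar Poisson--Voronoi cells containing a given convex body. \emph{Ann. H. Lebesgue} 4 (2021).

\bibitem{CDE2} P.~Calka, C.~D'Errico and N.~Enriquez. Sharp asymptotics for the maximal distance from the boundary to the nucleus of a typical Poisson--Voronoi cell. arXiv:2511.11189.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{Gat} D.~Gatzouras. Lacunarity of self-similar and stochastically self-similar sets. \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{HR} M.~Heveling and M.~Reitzner. Poisson--Voronoi approximation. \emph{Ann. Appl. Probab.} 19 (2009).

\bibitem{Jan} S.~Janson. Random coverings in several dimensions. \emph{Acta Math.} 156 (1986).

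\bibitem{KT} E.~Khmaladze and N.~Toronjadze. On the almost sure coverage property of Voronoi tessellation: the $\R^1$ case. \emph{Adv. Appl. Probab.} 33 (2001).

\bibitem{LSY} R.~Lachi\`eze-Rey, M.~Schulte and J.~E.~Yukich. Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{LV} R.~Lachi\`eze-Rey and S.~Vega. Boundary density and Voronoi set estimation for irregular sets. arXiv:1501.04724.

\bibitem{Lal} S.~P.~Lalley. The packing and covering functions of some self-similar fractals. \emph{Indiana Univ. Math. J.} 37 (1988).

\bibitem{LP} G.~Last and M.~D.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Pen} M.~D.~Penrose. Random Euclidean coverage from within. \emph{Probab. Theory Related Fields} 185 (2023).

\bibitem{Schn} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.

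\bibitem{Sch} M.~Schulte. A central limit theorem for the Poisson--Voronoi approximation. \emph{Adv. Appl. Math.} 49 (2012).

\bibitem{SW} C.~Sch\"utt and E.~Werner. The convex floating body. \emph{Math. Scand.} 66 (1990).

\bibitem{TY} C.~Th\"ale and J.~E.~Yukich. Asymptotic theory for statistics of the Poisson--Voronoi approximation. \emph{Bernoulli} 22 (2016).

\end{thebibliography}

\end{document}
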